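\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Sup}{\mathbf{S}}
\newcommand{\Leb}{\mathcal{L}^d}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}

\title{An elementary proof of the quantitative estimates for regular Lagrangian flows with $BV$ vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Q.-H. Nguyen's stability estimate for regular Lagrangian flows of vector fields $\B^i=\sum_{j=1}^m\K^i_j\star b_j$, where $b_j\in L^1((0,T);BV(\R^d))$, the $\K^i_j$ are singular kernels and $\dv(\B)$ is bounded above by a locally integrable function. The field is split into scales, each scale is estimated in $L^1$ by the mean value theorem, and the results are added. The argument needs no weak type inequality, no Kakeya maximal operator, no slicing of $BV$ functions, and not Alberti's rank one theorem.
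\end{abstract}

\tableofcontents

\section{Introduction}

We are concerned with the stability of the flow of
\begin{equation}\label{ode}
\partial_tX(t,x)=\B(t,X(t,x)),\qquad X(0,x)=x,
\end{equation}
for a non-smooth vector field $\B:[0,T]\times\R^d\to\R^d$, $d\ge2$. The natural solutions are the regular Lagrangian flows, which compress Lebesgue measure by at most a constant factor (Definition \ref{def-rlf}).

Under bounds on the divergence, well-posedness was obtained by DiPerna and Lions \cite{DL} for Sobolev fields and by Ambrosio \cite{Am} for $BV$ fields, in both cases through the continuity equation. See \cite{AC} for a survey, \cite{HL} for a direct proof of uniqueness in the $BV$ case, and \cite{BB} for nearly incompressible fields. Crippa and De Lellis \cite{CDL} obtained quantitative estimates for $W^{1,p}$ fields, $p>1$, by differentiating
\[
\int_{B_r}\log\Big(1+\frac{|X_1(t,x)-X_2(t,x)|}{\delta}\Big)dx
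\]
in time and showing that it is $o(|\log\delta|)$. Their method was carried to $W^{1,1}$ and $SBV$ by Jabin \cite{Ja}, to gradients given by singular integrals of $L^1$ functions by Bouchut and Crippa \cite{BC}, and to certain anisotropic fields in \cite{BBC}. The $BV$ case was settled by Nguyen \cite{Ng}, for the following larger class.\medskip

Let $\B\in L^1((0,T);L^1_{\loc}(\R^d,\R^d))$. Suppose that for every $R>1$ we have
\begin{equation}\label{class}
\B^i=\sum_{j=1}^{m}\Big(\frac{\Omega^i_{jR}(\cdot)}{|\cdot|^d}\Big)\star b_{jR}\quad\text{in }B_{2R},\qquad i=1,\dots,d.
\end{equation}
Here $b_R=(b_{jR})_j\in L^1((0,T);BV(\R^d,\R^m))$, the integer $m$ may depend on $R$, and the functions $\Omega^i_{jR}$ are homogeneous of degree zero, with $\int_{S^{d-1}}\Omega^i_{jR}=0$ and $\|\Omega^i_{jR}\|_{BV(S^{d-1})}\le c_R$.\medskip

\noindent\textbf{Main Theorem} (Nguyen \cite{Ng}). \textit{Let $\B$ be as in \eqref{class}, and assume that $\dv(\B)\le g$ for some $g\in L^1((0,T);L^1_{\loc}(\R^d))$; for instance, $\dv(\B)\in L^1((0,T)\times\R^d)$. Given $C_0,L>0$, $r>1$ and $\kappa\in(0,1)$, there are
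\[
R_0=R_0(d,r,C_0,L,\kappa)>1,\qquad \delta_0=\delta_0(d,T,r,C_0,L,c_{R_0},b_{R_0},\kappa)\in(0,1)
\]
with the following property. Let $X_1,X_2$ be regular Lagrangian flows, with compression constants at most $L$, of vector fields $\B_1,\B_2$ such that
\begin{equation}\label{growth}
\Big\|\frac{|\B_i|}{1+|x|}\Big\|_{L^1((0,T);(L^1+L^\infty)(\R^d))}\le C_0,\qquad i=1,2.
\end{equation}
Then for every $\delta\in(0,\delta_0)$,
\begin{equation}\label{main}
\sup_t\Leb\big(\{x\in B_r:|X_{1t}(x)-X_{2t}(x)|>\delta^{1/2}\}\big)\le\frac L\delta\sum_{i=1,2}\|\B_i-\B\|_{L^1((0,T)\times B_{R_0})}+\kappa .
\end{equation}}

The proof in \cite{Ng} is the only one known to us. It combines Alberti's rank one theorem \cite{Al}, a representation formula for differences of $BV$ functions, weak type bounds for rough maximal operators, and a delicate asymptotic weak type estimate for Kakeya singular integrals, which is proved by slicing. The purpose of this paper is to give a proof that uses none of these. It also covers the inhomogeneous kernels of \cite[Theorem 2 and Corollary 1]{Ng}; see Theorem \ref{thm-flow} and Corollary \ref{cor} below.\medskip

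Here is the idea. As in \cite{Ng}, we measure $z=X_1-X_2$ in the norm
\[
|z|_e^2=|z|^2+\gamma^2(e\cdot z)^2,
\]
where $\gamma$ is large and $e(t,x)$ is a smooth unit vector field. The difference lies in the treatment of $\B=\K\star b$. We write its mollification at scale $\delta$ as
\[
\rho_\delta\star\B=\rho\star\B+\int_\delta^1f_s\,\frac{ds}{s},
\]
where $f_s$ is the part of $\B$ at scale $s$, and we make three observations.

First, a singular integral is bounded on $L^1$ at any single scale. Hence $s^{-1}|f_s|$ and $|Df_s|$ are bounded in $L^1$ uniformly in $s$, even after taking suprema over balls of radius comparable to $s$. Adding the scales by the triangle inequality costs a factor $|\log\delta|$. This is exactly the size of the logarithmic functional, so it is enough to gain a small constant at each scale.

Second, for a suitable $e$, the derivatives of $f_s$ in directions orthogonal to $e$ are small in $L^1$ when $s$ is small. This follows from the symmetry of second derivatives, and it replaces the rank one theorem.

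Third, up to these small derivatives $f_s$ is a function of one variable, of size $s$ and slope $1$. Its increment along $z$ is therefore of order $|e\cdot z|\le|z|_e/\gamma$, which is the required gain. The component $e\cdot f_s$ carries a large weight, but its derivative along $e$ is essentially $\dv(f_s)$, and these divergences add up to a mollification of $\dv(\B)$.\medskip

Several ingredients are borrowed. The logarithmic functional comes from \cite{CDL}. Its anisotropic form with a smoothed direction field, and the use of the divergence to control the normal component, come from \cite{Ng}, and have antecedents in \cite{Bo,Am,BBC}. Our local suprema are a simple version of Peetre's maximal function \cite{Pe}. Littlewood--Paley decompositions were applied to transport by Sobolev and Osgood--Sobolev fields, with $p>1$, in \cite{MS,DF}, and a quantitative form of Ambrosio's Eulerian argument is given in \cite{HS}. The identity behind the second observation is the curl-free constraint that also underlies the proof of Alberti's theorem in \cite{DR}; we need only its immediate consequence at a single scale. It was already known that Ambrosio's qualitative theorem can be proved without the rank one theorem, see \cite{AC}.

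\section{Main notation and preliminary results}

We use the following notation.\medskip

\noindent$\bullet$ $B_r$ is the open ball of radius $r$ centered at $0$, and $\Leb$ is Lebesgue measure;\\
$\bullet$ $b_t=b(t,\cdot)$; convolutions, $D$ and $\dv$ act on the space variable, and $\partial_v=v\cdot\nabla$;\\
$\bullet$ $\|Db\|=\int_0^T|Db_t|(\R^d)\,dt$, and $|A|$ is the operator norm of a matrix $A$;\\
$\bullet$ $\chi_s=s^{-d}\chi(\cdot/s)$ for a test function $\chi$ and $s>0$;\\
$\bullet$ $\Sup_\ell f(x)=\sup_{|y-x|\le\ell}|f(y)|$, so that $\Sup_\ell(k\star\mu)\le(\Sup_\ell k)\star|\mu|$;\\
$\bullet$ $A\lesssim A'$ means $A\le CA'$ with $C$ depending only on $d$, $m$, the exponent $\alpha$ below and the fixed test functions; further dependence is shown by subscripts.\medskip

\noindent\textbf{2.1} \textit{$BV$ functions.} For $b\in L^1((0,T);BV(\R^d,\R^m))$ we regard $Db=Db_t\,dt$ as a finite measure on $(0,T)\times\R^d$. The direction $e$ will be read off from one scalar combination of the components of $b$.

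\begin{lemma}\label{lem-bv}
There is $\xi\in\R^m$ such that, with $u=\xi\cdot b$ and $\theta=\theta_t\,dt=|Du_t|\,dt$,
\[
Db=a\,\theta,\qquad Du=\eta\,\theta,
\]
for Borel maps $a\in L^1(\theta;\R^{m\times d})$ and $\eta$ with values in $S^{d-1}$. Moreover $\eta$ is a limit in $L^1(\theta)$ of smooth maps $e:\R^{1+d}\to S^{d-1}$ with bounded gradient.
\end{lemma}

\begin{proof}
Write $Db=M|Db|$, where $M\ne0$ everywhere. For each $(t,x)$, the set of $\xi$ with $M(t,x)^T\xi=0$ is Lebesgue negligible. By Fubini's theorem some $\xi$ satisfies $M^T\xi\ne0$ $|Db|$-a.e. Then $\theta=|M^T\xi||Db|$, and we take $a=M/|M^T\xi|$ and $\eta=M^T\xi/|M^T\xi|$.

Next write $\eta=\omega\circ h$, where $\omega:\R^{d-1}\to S^{d-1}$ is the smooth Lipschitz map given by spherical coordinates and $h$ is bounded and Borel. Approximate $h$ in $L^1(\theta)$ by $C_c^\infty$ maps and compose with $\omega$.
\end{proof}

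\noindent\textbf{2.2} \textit{Singular kernels.} Fix $\alpha\in(0,1)$. We call a tempered distribution $\K$, possibly matrix valued, \emph{admissible} if it is a locally integrable function away from the origin and, for some $c_0$,
\begin{equation}\label{adm}
\|\widehat\K\|_{L^\infty}\le c_0,\qquad \int_{|x|>\tau}|\K(x-y)-\K(x)|\,dx\le c_0\Big(\frac{|y|}{\tau}\Big)^\alpha\quad\text{whenever }|y|\le\frac\tau2 .
\end{equation}
The least such $c_0$ is denoted by $\|\K\|_\alpha$. For a finite measure $\mu$, $\K\star\mu$ is the distribution with Fourier transform $\widehat\K\widehat\mu$; on $BV$ functions this is the usual singular integral. If $\chi\in C_c^\infty$, then $\chi\star\K$ is smooth and
\begin{equation}\label{linf}
\|\chi_s\star\K\|_{L^\infty}\le\|\widehat{\chi_s}\|_{L^1}\|\widehat\K\|_{L^\infty}\lesssim_\chi s^{-d}\|\K\|_\alpha .
\end{equation}

The Dirac mass is admissible, so $BV$ fields are included directly. The kernels of \cite{Ng} are admissible by the next lemma, whose routine proof is in the Appendix.

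\begin{lemma}\label{lem-ex}
Let $\K=\Omega K$, where $K\in C^1(\R^d\setminus\{0\})$, $\Omega$ is homogeneous of degree zero, and
\[
|K(x)|+|x||\nabla K(x)|\le|x|^{-d},\qquad\|\Omega\|_{W^{\alpha,1}(B_2\setminus B_1)}\le c_1,\qquad\sup_{0<R_1<R_2}\Big|\int_{R_1<|x|<R_2}\K\Big|\le c_2 .
\]
Then any principal value of $\K$ is admissible, with $\|\K\|_\alpha\lesssim c_1+c_2$.
\end{lemma}

In particular, if $\int_{S^{d-1}}\Omega=0$, the kernel $\K_\Omega=\mathrm{p.v.}\,\Omega/|\cdot|^d$ satisfies
\begin{equation}\label{hom}
\|\K_\Omega\|_{1/2}\lesssim\|\Omega\|_{W^{1/2,1}(B_2\setminus B_1)}\lesssim\|\Omega\|_{BV(S^{d-1})} .
\end{equation}
The only estimate on kernels that we need is the following one.

\begin{lemma}\label{lem-ker}
Let $\chi\in C_c^\infty(B_1)$ with $\int\chi=0$, and let $\Lambda\ge1$, $s>0$. If $\K$ is admissible and $\tau\ge4\Lambda s$, then
\begin{equation}\label{ker}
\int_{\R^d}\Sup_{\Lambda s}(\chi_s\star\K)\lesssim_{\chi,\Lambda}\|\K\|_\alpha,\qquad
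\int_{|x|>\tau}\Sup_{\Lambda s}(\chi_s\star\K)\lesssim_{\chi,\Lambda}\|\K\|_\alpha\Big(\frac s\tau\Big)^\alpha .
\end{equation}
If $g\in L^1(\R^d)$, then
\begin{equation}\label{kerg}
\int_{\R^d}\Sup_{\Lambda s}(\chi_s\star g)\lesssim_{\chi,\Lambda}\sup_{|y|\le2\Lambda s}\|g(\cdot-y)-g\|_{L^1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $F=g$, or let $F=\K$ and $|x|>4\Lambda s$. Since $\int\chi=0$, for $|w|\le\Lambda s$ we have
\[
|\chi_s\star F(x+w)|=\Big|\int\chi_s(y+w)\big(F(x-y)-F(x)\big)dy\Big|\le\frac{\|\chi\|_\infty}{s^d}\int_{|y|\le2\Lambda s}|F(x-y)-F(x)|\,dy .
\]
Integration in $x$ gives \eqref{kerg} and, by \eqref{adm}, the second bound in \eqref{ker}. For the first bound, take $\tau=4\Lambda s$ and use \eqref{linf} on $\{|x|\le\tau\}$.
\end{proof}

\section{Singular integrals of $BV$ functions at a single scale}

Fix an even function $\rho\in C_c^\infty(B_1)$ with $\rho\ge0$ and $\int\rho=1$. Put $\zeta^l(x)=x_l\rho(x)$ and $\psi=\sum_l\partial_l\zeta^l$. The functions $\zeta^l$, $\partial_k\zeta^l$ and $\psi$ all have integral zero. Since $-s\partial_s\rho_s=\psi_s$,
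\begin{equation}\label{repro}
\rho_\sigma=\rho+\int_\sigma^1\psi_s\,\frac{ds}s,\qquad0<\sigma\le1 .
\end{equation}

Let $b\in L^1((0,T);BV(\R^d,\R^m))$, let $\K$ be an admissible $d\times m$ matrix kernel with $\|\K\|_\alpha\le c_0$, and let $\V=\K\star b$. The part of $\V$ at scale $s$ is the function, smooth in $x$,
\begin{equation}\label{fs}
f_s=\psi_s\star\V=s\sum_{l=1}^d\zeta^l_s\star\K\star\partial_lb .
\end{equation}
The part at large scales is harmless, since by \eqref{linf}
\begin{equation}\label{low}
\|\rho\star\V_t\|_{L^\infty}\lesssim c_0\|b_t\|_{L^1},\qquad \|D(\rho\star\V_t)\|_{L^\infty}\lesssim c_0|Db_t|(\R^d).
\end{equation}
Given $\Lambda\ge1$ and a unit vector field $e(t,x)$, we define
\begin{align*}
P_s&=s^{-1}|f_s|+\Sup_s(Df_s),\\
Q_s(t,x)&=\sup\big\{|\partial_vf_s(t,y)|:\ |y-x|\le\Lambda s,\ v\in S^{d-1},\ v\perp e(t,x)\big\}.
\end{align*}
Note that $Q_s\le\Sup_{\Lambda s}(Df_s)$.

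\begin{theorem}\label{thm-scale}
With norms taken in $L^1((0,T)\times\R^d)$, the following statements hold.

\noindent\textbf{i)} For all $s>0$, $\|P_s\|_{L^1}\lesssim c_0\|Db\|$ and $\|\Sup_{\Lambda s}(Df_s)\|_{L^1}\lesssim_\Lambda c_0\|Db\|$.

\noindent\textbf{ii)} For every $\Lambda\ge1$ and $\varepsilon>0$ there are a smooth map $e:\R^{1+d}\to S^{d-1}$ with bounded gradient and a number $s_0>0$, depending only on $b,\alpha,c_0,\Lambda,\varepsilon$, such that $\|Q_s\|_{L^1}\le\varepsilon$ for all $s<s_0$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} Let $\Gamma_s$ be the sum of the functions $\Sup_{\Lambda s}(\chi_s\star\K)$ as $\chi$ runs over $\zeta^l$ and $\partial_k\zeta^l$, $1\le k,l\le d$. By \eqref{ker}, used with $\tau=\sqrt s$ for the second inequality,
\begin{equation}\label{gamma}
\int\Gamma_s\lesssim_\Lambda c_0,\qquad\int\Gamma_s(x)\min\{1,|x|\}\,dx\lesssim_\Lambda c_0s^{\alpha/2}\quad\text{if }s\le(4\Lambda)^{-2}.
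\end{equation}
Since $s\,\partial_k(\zeta^l_s)=(\partial_k\zeta^l)_s$, formula \eqref{fs} gives
\[
s^{-1}|f_s|+\Sup_{\Lambda s}(Df_s)\lesssim\Gamma_s\star|Db_t|.
\]
This proves i), on taking $\Lambda=1$ for $P_s$.\medskip

\noindent\textbf{Step 2.} Let $u,\theta,a,\eta$ be as in Lemma \ref{lem-bv}, and fix $t$. Let $N$ be a \emph{constant} $m\times d$ matrix with columns $N_l$, and let $e\perp v$ be \emph{constant} unit vectors. Consider the measures
\[
E_l=\partial_lb_t-N_l\,\partial_eu_t=\big(a_l-(e\cdot\eta)N_l\big)\theta_t,\qquad F_l=N_l\,\partial_vu_t=(v\cdot\eta)N_l\,\theta_t .
\]
Both $|1-e\cdot\eta|$ and $|v\cdot\eta|$ are at most $|\eta-e|$. Hence
\[
|E_l|+|F_l|\lesssim\big(|a-N|+|N||\eta-e|\big)\theta_t .
\]
Since $\partial_v\partial_eu_t=\partial_e\partial_vu_t$, we have the identity
\begin{equation}\label{curl}
\partial_v\partial_lb_t=\partial_vE_l+\partial_eF_l .
\end{equation}
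Inserting it in \eqref{fs} and moving the derivatives onto $\zeta^l_s$, we obtain
\[
\partial_vf_s=\sum_l\Big((\partial_v\zeta^l)_s\star\K\star E_l+(\partial_e\zeta^l)_s\star\K\star F_l\Big).
\]
Therefore, for every $x\in\R^d$,
\begin{equation}\label{frozen}
\Sup_{\Lambda s}(\partial_vf_s)(t,x)\lesssim\int\Gamma_s(x-y)\big(|a(t,y)-N|+|N||\eta(t,y)-e|\big)\,d\theta_t(y).
\end{equation}

\noindent\textbf{Step 3.} Now let $N\in C_c^\infty(\R^{1+d},\R^{m\times d})$, and let $e:\R^{1+d}\to S^{d-1}$ be smooth with bounded gradient. At each point $(t,x)$ we use \eqref{frozen} with the constants $N(t,x)$ and $e(t,x)$; this bounds $Q_s(t,x)$. Replacing them by $N(t,y)$ and $e(t,y)$ under the integral costs $C(N,e)\min\{1,|x-y|\}$. We integrate in $(t,x)$ and use \eqref{gamma}. For $s\le(4\Lambda)^{-2}$ this gives
\[
\|Q_s\|_{L^1}\lesssim_\Lambda c_0\int\big(|a-N|+\|N\|_\infty|\eta-e|\big)\,d\theta+c_0\,C(N,e)\,\|Du\|\,s^{\alpha/2}.
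\]
Choose first $N$ close to $a$ in $L^1(\theta)$, then $e$ close to $\eta$ in $L^1(\theta)$ by Lemma \ref{lem-bv}, and finally $s_0$ small. This proves ii).
\end{proof}

The divergence enters through one more function. For $R>1$, $\delta\in(0,1/2)$ and $x\in\overline B_R$, set
\begin{equation}\label{H}
H_\delta(t,x)=\sup\big\{(\rho_\sigma\star\dv\V_t)^+(p):\ \delta\le\sigma\le1,\ p\in\overline B_R,\ |p-x|\le\Lambda\sigma\big\}.
\end{equation}

\begin{lemma}\label{lem-div}
If $\dv(\V)\le g$ in $(0,T)\times B_{2R}$ with $g\in L^1((0,T)\times B_{2R})$, then
\[
q_\delta:=|\log\delta|^{-1}\|H_\delta\|_{L^1((0,T)\times B_R)}\to0\qquad\text{as }\delta\to0 .
\]
\end{lemma}

\begin{proof}
Extend $g$ by zero. Let $\sigma,p$ be as in \eqref{H}. We have $\rho\ge0$, and $|p-x|\le\Lambda s$ for all $s\ge\sigma$. So \eqref{repro} gives
\[
\rho_\sigma\star\dv\V_t(p)\le\rho_\sigma\star g_t(p)\le\|\rho\|_\infty\|g_t\|_{L^1}+\int_\delta^1\Sup_{\Lambda s}(\psi_s\star g_t)(x)\,\frac{ds}s .
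\]
By \eqref{kerg} and dominated convergence, the norm of $\Sup_{\Lambda s}(\psi_s\star g)$ in $L^1((0,T)\times\R^d)$ is bounded and tends to $0$ with $s$. The claim follows, since $\int_\delta^1ds/s=|\log\delta|$.
\end{proof}

\section{Regular Lagrangian flows and the quantitative estimate}

\begin{definition}\label{def-rlf}
Let $\B\in L^1((0,T);L^1_{\loc}(\R^d,\R^d))$ and $t_0\in[0,T)$. A map $X:[t_0,T]\times\R^d\to\R^d$, continuous in $t$ for local convergence in measure, is a regular Lagrangian flow of $\B$ starting at $t_0$, with compression constant $L$, if

\noindent\textbf{i)} $\partial_th(X)=\nabla h(X)\cdot\B(t,X)$ in distributions, for every $h\in C^1_c(\R^d)$;

\noindent\textbf{ii)} $X(t_0,x)=x$ for a.e. $x$;

\noindent\textbf{iii)} $X(t,\cdot)_\#\Leb\le L\Leb$ for every $t\in[t_0,T]$.
\end{definition}

The flows of \cite{BC,Ng} satisfy i) for a larger class of functions $h$, so they are included. Let
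\[
G_R=\{x:\ |X(t,x)|\le R\text{ for a.e. }t\in[t_0,T]\}.
\]
By iii) the right side of i) is integrable, so i) can be integrated in time for a.e. $x$. Taking $h(z)=z_k$ near $\overline B_R$, we see that for every $t$ and a.e. $x\in G_R$,
\[
X(t,x)=x+\int_{t_0}^t\B(t',X(t',x))\,dt' .
\]
On $G_R$ we use this representative, whose trajectories are absolutely continuous and stay in $\overline B_R$. The following standard bound (see \cite{CDL,BC}) controls the other trajectories.

\begin{lemma}\label{lem-decay}
If $\B$ satisfies the bound in \eqref{growth} and $R>r$, then
\[
\Leb(B_r\setminus G_R)\le2C_0\big(L+\Leb(B_r)\big)\Big/\log\frac{1+R}{1+r}.
\]
\end{lemma}

\begin{proof}
Take $h\in C^1_c(B_R)$ with $h=\log\frac{1+R}{1+r}$ on $B_r$ and $|\nabla h(z)|\le2/(1+|z|)$. For a.e. $x\in B_r\setminus G_R$, the function $h(X(\cdot,x))$ reaches zero. Hence
\[
\log\frac{1+R}{1+r}\le2\int_{t_0}^T\frac{|\B(t,X(t,x))|}{1+|X(t,x)|}\,dt.
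\]
Integrate in $x$ and use iii).
\end{proof}

\begin{theorem}\label{thm-flow}
Let $R>1$ and $\B\in L^1((0,T);L^1_{\loc}(\R^d,\R^d))$. Assume that
\begin{equation}\label{hyp}
\B=\K\star b\quad\text{and}\quad\dv(\B)\le g\qquad\text{in }(0,T)\times B_{2R},
\end{equation}
where $\|\K\|_\alpha\le c_0$, $b\in L^1((0,T);BV(\R^d,\R^m))$ and $g\in L^1((0,T)\times B_{2R})$. For all $r,L,\kappa>0$ there is $\delta_0=\delta_0(d,T,r,R,L,\alpha,c_0,b,g,\kappa)\in(0,1/100)$ with the following property. Let $X_1,X_2$ be regular Lagrangian flows of any two fields $\B_1,\B_2$, starting at $t_0$, with compression constants at most $L$ and sublevels $G_{1,R},G_{2,R}$. Then for all $\delta\in(0,\delta_0)$ and $t\in[t_0,T]$,
\begin{multline}\label{est}
\Leb\big(\{x\in B_r:|X_{1t}(x)-X_{2t}(x)|>\delta^{1/2}\}\big)\\
\le\sum_{i=1,2}\Leb(B_r\setminus G_{i,R})+\frac L\delta\sum_{i=1,2}\|\B_i-\B\|_{L^1((0,T)\times B_R)}+\kappa .
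\end{multline}
\end{theorem}

Applying Lemma \ref{lem-decay} to choose $R$, and Theorem \ref{thm-flow} with $\kappa/2$, we get at once:

\begin{corollary}\label{cor}
Suppose that for every $R>1$ the field $\B$ satisfies \eqref{hyp}, with $m,\K,b,g$ depending on $R$. Given $C_0,L,r,\kappa$, there are $R_0=R_0(d,r,C_0,L,\kappa)$ and $\delta_0>0$ such that \eqref{main} holds for all $\delta<\delta_0$ and all flows $X_1,X_2$, starting at the same time and with compression constants at most $L$, of fields satisfying \eqref{growth}.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm-flow}]
We use the notation of Section 3, with $\V=\K\star b$, and put $\V^\delta=\rho_\delta\star\V$. In this proof $\|\cdot\|$ applied to a function is the norm of $L^1((0,T)\times B_R)$.\medskip

\noindent\textbf{Step 1: choice of the parameters.} Let $\gamma\ge1$ and $\Lambda=\gamma^2$. On $(0,T)\times\overline B_R$ define
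\begin{equation}\label{U}
U_\delta=\int_\delta^1\Big(\frac2\gamma P_s+(d+\gamma)Q_s\Big)\frac{ds}s+H_\delta+(d+2\gamma)\|D(\rho\star\V_t)\|_{L^\infty(\R^d)} .
\end{equation}
By Theorem \ref{thm-scale} i), Lemma \ref{lem-div} and \eqref{low},
\[
\limsup_{\delta\to0}\frac{\|U_\delta\|}{|\log\delta|}\le\frac{C c_0\|Db\|}{\gamma}+(d+\gamma)\limsup_{s\to0}\|Q_s\|,
\]
with $C$ independent of $\gamma$. We fix $\gamma$ large, and then the field $e$ by Theorem \ref{thm-scale} ii), so that
\begin{equation}\label{Usmall}
\|U_\delta\|\le\frac{\kappa}{8L}|\log\delta|\qquad\text{for all small }\delta .
\end{equation}
Since $\rho_\sigma\star\V\to\B$ in $L^1((0,T)\times B_R)$ as $\sigma\to0$, formula \eqref{repro}, Theorem \ref{thm-scale} i) and \eqref{low} also give
\begin{equation}\label{approx}
\|\B-\V^\delta\|\le\int_0^\delta\|f_s\|\frac{ds}s\lesssim c_0\|Db\|\,\delta,\qquad\|\B\|\lesssim_Rc_0\|b\|_{L^1((0,T);BV)} .
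\end{equation}

\noindent\textbf{Step 2: the logarithmic functional.} For a unit vector $e$ write
\[
\langle z,w\rangle_e=z\cdot w+\gamma^2(e\cdot z)(e\cdot w),\qquad|z|_e^2=\langle z,z\rangle_e .
\]
We shall use that
\begin{equation}\label{norm}
\max\{|z|,\gamma|e\cdot z|\}\le|z|_e\le2\gamma|z| .
\end{equation}
For $x\in G:=B_r\cap G_{1,R}\cap G_{2,R}$ set $Z=X_1-X_2$, $e=e(t,X_1)$ and
\[
\Phi(t,x)=\frac12\log\Big(1+\frac{|Z|_e^2}{\delta^2}\Big).
\]
Then $\Phi(t_0,x)=0$ and, for a.e. $t$,
\[
\partial_t\Phi=\frac{\langle Z,\B_1(X_1)-\B_2(X_2)\rangle_e+\gamma^2(e\cdot Z)(\dot e\cdot Z)}{\delta^2+|Z|_e^2},\qquad|\dot e|\le\|\nabla_{t,x}e\|_\infty\big(1+|\B_1(X_1)|\big).
\]
By \eqref{norm}, the term containing $\dot e$ is at most $\gamma|\dot e|$. Also, for any vector $w$,
\[
\frac{|\langle Z,w\rangle_e|}{\delta^2+|Z|_e^2}\le\frac{|w|_e}{2\delta}\le\frac\gamma\delta|w| .
\]
We use this to replace $\B_1$ and $\B_2$ by $\V^\delta$, and we apply Lemma \ref{lem-point} below to $\V^\delta(X_1)-\V^\delta(X_2)$. The result is
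\[
\partial_t\Phi\le\sum_{i=1,2}\Big(U_\delta+\frac\gamma\delta|\B_i-\V^\delta|\Big)(t,X_i)+\gamma\|\nabla_{t,x}e\|_\infty\big(1+|\B_1(t,X_1)|\big).
\]

\noindent\textbf{Step 3: conclusion.} Put $\mathcal E=\|\B_1-\B\|+\|\B_2-\B\|$. We integrate over $[t_0,t]\times G$, using the compression bound, \eqref{approx} and $\|\B_1\|\le\|\B\|+\mathcal E$. We obtain
\[
\int_G\Phi(t,x)\,dx\le2L\|U_\delta\|+A\Big(1+\frac{L\mathcal E}{\delta}\Big),
\]
where $A$ does not depend on $\delta$, $t_0$, $t$, $\B_i$ or $X_i$. On the other hand, $\Phi\ge\frac12|\log\delta|$ wherever $|Z|>\delta^{1/2}$. By \eqref{Usmall},
\[
\Leb\big(\{x\in G:|Z(t,x)|>\delta^{1/2}\}\big)\le\frac\kappa2+\frac{2A}{|\log\delta|}\Big(1+\frac{L\mathcal E}\delta\Big).
\]
This implies \eqref{est} as soon as $2A/|\log\delta|\le\min\{1,\kappa/2\}$.
\end{proof}

It remains to prove the pointwise inequality used in Step 2.

\begin{lemma}\label{lem-point}
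For a.e. $t$ and all $x,y\in\overline B_R$, with $z=x-y$ and $e=e(t,x)$,
\[
\big\langle z,\V^\delta_t(x)-\V^\delta_t(y)\big\rangle_e\le|z|_e^2\,\big(U_\delta(t,x)+U_\delta(t,y)\big).
\]
\end{lemma}

\begin{proof}
We omit $t$ and assume $z\ne0$. Write $z=z_1e+z'$ with $z'\perp e$, and set
\[
w_s=f_s(x)-f_s(y),\qquad\bar P_s=P_s(x)+P_s(y),\qquad\lambda=\frac{\gamma^2z_1^2}{|z|_e^2}\in[0,1],\qquad p_\tau=y+\tau z .
\]
We claim that, for every $s$,
\begin{equation}\label{claim}
\frac{\langle z,w_s\rangle_e}{|z|_e^2}\le\frac2\gamma\bar P_s+(d+\gamma)Q_s(x)+\mathbf 1_{\{|z|\le\gamma^2s\}}\,\lambda\int_0^1\dv f_s(p_\tau)\,d\tau .
\end{equation}

\noindent\textbf{1. Case} $|z|>\gamma^2s$. Since $|w_s|\le s\bar P_s$, by \eqref{norm} the left side is at most
\[
\frac{|w_s|_e}{|z|_e}\le\frac{2\gamma s\bar P_s}{\gamma^2s}=\frac2\gamma\bar P_s .
\]

\noindent\textbf{2. Case} $|z|\le\gamma^2s=\Lambda s$. We first show that
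\[
|w_s|\le|z_1|\bar P_s+|z'|Q_s(x).
\]
If $|z_1|\ge s$, this follows from $|w_s|\le s\bar P_s$. If $|z_1|<s$, go from $x$ to $x-z_1e$ and then to $y$. The first segment stays within distance $s$ of $x$. The second is orthogonal to $e$ and stays within distance $\Lambda s$ of $x$. So the bound follows from the mean value theorem. By \eqref{norm} we deduce
\begin{equation}\label{eucl}
\frac{z\cdot w_s}{|z|_e^2}\le\frac{|w_s|}{|z|_e}\le\frac1\gamma\bar P_s+Q_s(x).
\end{equation}
For the remaining part of $\langle z,w_s\rangle_e$, write
\[
e\cdot w_s=\int_0^1\big(z_1\,e\cdot\partial_ef_s+e\cdot\partial_{z'}f_s\big)(p_\tau)\,d\tau .
\]
At the points $p_\tau$ we have $|\partial_{z'}f_s|\le|z'|Q_s(x)$. Computing the divergence in an orthonormal basis containing $e$, we also have $|e\cdot\partial_ef_s-\dv f_s|\le(d-1)Q_s(x)$ there. As $\gamma^2|z_1||z'|\le\gamma|z|_e^2$, it follows that
\[
\frac{\gamma^2z_1\,(e\cdot w_s)}{|z|_e^2}\le\lambda\int_0^1\dv f_s(p_\tau)\,d\tau+(d-1+\gamma)Q_s(x).
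\]
Adding \eqref{eucl} gives \eqref{claim}.\medskip

Now integrate \eqref{claim} over $[\delta,1]$ against $ds/s$. The set of $s\in[\delta,1]$ with $|z|\le\Lambda s$ is either empty or an interval $[\sigma,1]$. In the latter case $p_\tau\in\overline B_R$ and $|p_\tau-x|\le\Lambda\sigma$, so by \eqref{repro} and \eqref{H},
\[
\int_\sigma^1\dv f_s(p_\tau)\,\frac{ds}s=(\rho_\sigma-\rho)\star\dv\V(p_\tau)\le H_\delta(x)+d\,\|D(\rho\star\V)\|_{L^\infty}.
\]
Finally $\V^\delta=\rho\star\V+\int_\delta^1f_s\,ds/s$, and by \eqref{norm} the term $\rho\star\V$ contributes at most $2\gamma\|D(\rho\star\V)\|_{L^\infty}|z|_e^2$. The lemma follows from the definition \eqref{U}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By \eqref{hom}, Corollary \ref{cor} applies with $\alpha=1/2$ and $c_0\lesssim c_{R_0}$, and gives \eqref{main}. We only have to check that $\delta_0$ can be taken independent of $g$ and of the particular matrix $\Omega=(\Omega^i_{jR_0})$.

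Fix $R=R_0$ and $b=b_{R_0}$. In the proof of Theorem \ref{thm-flow}, the choices of $\gamma$, $e$, $s_0$ and $A$ involve the kernel only through $c_0$, and do not involve $g$. So it suffices to show that $q_\delta=q_\delta(\Omega)$ in Lemma \ref{lem-div} tends to zero uniformly on the set $\mathcal O$ of those $\Omega$ that have mean zero, have entries of $BV$ norm at most $c_R$, and for which $\K_\Omega\star b$ satisfies the hypothesis of that lemma with some $g$.

By \eqref{H}, $q_\delta$ is subadditive in $\Omega$. By \eqref{repro}, for any kernel,
\[
H_\delta\le d\,\|D(\rho\star\V_t)\|_{L^\infty}+d\int_\delta^1\Sup_{\Lambda s}(Df_s)\,\frac{ds}s .
\]
Hence \eqref{low}, Theorem \ref{thm-scale} i) and \eqref{hom} give
\[
q_\delta(\Omega)\le q_\delta(\Omega')+C\|\Omega-\Omega'\|_{W^{1/2,1}(B_2\setminus B_1)},
\]
with $C$ independent of $\delta$, $\Omega$ and $\Omega'$. The embedding of $BV$ in $W^{1/2,1}$ on the annulus is compact, so $\mathcal O$ is totally bounded in this norm. Applying Lemma \ref{lem-div} to the elements of finite nets in $\mathcal O$, we get $\sup_{\mathcal O}q_\delta\to0$.
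\end{proof}

\begin{remark}
By Lemma \ref{lem-ex}, Theorem \ref{thm-flow} and Corollary \ref{cor} apply to all the fields of \cite[Theorem 2 and Corollary 1]{Ng}, with $g=(\dv\B)^+$. For inhomogeneous kernels our $\delta_0$ depends on $g$. This dependence is not listed in \cite{Ng}, but it occurs in the proof there as well, in the passage to the limit in the term containing $(\dv\B)^+$.
\end{remark}

\begin{remark}
The threshold $\delta^{1/2}$ can be replaced by $\delta^\beta$ for any $\beta\in(0,1)$, with $\delta_0$ depending on $\beta$. Indeed $\Phi\ge(1-\beta)|\log\delta|$ wherever $|Z|>\delta^\beta$.
\end{remark}

\section{Uniqueness and stability of regular Lagrangian flows}

\begin{proposition}
Let $\B$ be as in Corollary \ref{cor} and satisfy the bound in \eqref{growth}.

\noindent\textbf{i)} (Uniqueness) $\B$ has at most one regular Lagrangian flow starting at a given time $t_0$.

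\noindent\textbf{ii)} (Stability) Let $\B_n\to\B$ in $L^1((0,T);L^1_{\loc}(\R^d))$, with the bound in \eqref{growth} uniform in $n$. Let $X_n,X$ be regular Lagrangian flows of $\B_n,\B$ starting at $t_0$, with uniformly bounded compression constants. Then for every $r>0$,
\[
\lim_{n\to\infty}\sup_{t\in[t_0,T]}\int_{B_r}\min\{1,|X_n(t,x)-X(t,x)|\}\,dx=0 .
\]
\end{proposition}

\begin{proof}
By Corollary \ref{cor}, for $\delta<\delta_0$ the supremum in ii) is at most
\[
\delta^{1/2}\Leb(B_r)+\frac L\delta\|\B_n-\B\|_{L^1((0,T)\times B_{R_0})}+\kappa .
\]
Let $n\to\infty$, then $\delta\to0$, then $\kappa\to0$. Statement i) is the case $\B_n=\B$.
\end{proof}

For existence under a lower bound on the divergence, and for the applications to transport and continuity equations, we refer to \cite[Section 5]{Ng}. Those results are derived there from the estimates reproved above.

\section{Appendix}

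\begin{proof}[Proof of Lemma \ref{lem-ex}]
Finitely many dilates of the open annulus $\{1<|x|<2\}$ cover $\{1/2\le|x|\le3\}$. By homogeneity, the $W^{\alpha,1}$ norm of $\Omega$ on the latter set is therefore $\lesssim c_1$.

Let $1<|x|<2$ and $0<|h|\le1/2$. Average the inequality
\[
|\Omega(x-h)-\Omega(x)|\le|\Omega(x-h)-\Omega(z)|+|\Omega(z)-\Omega(x)|
\]
over $z$ in the ball with diameter $[x-h,x]$, and integrate in $x$. Since $z$ is within distance $|h|$ of both $x$ and $x-h$, we get
\[
\int_{1<|x|<2}|\Omega(x-h)-\Omega(x)|\,dx\lesssim c_1|h|^\alpha .
\]
For $\tau<|x|<2\tau$ and $|y|\le\tau/2$, the bounds on $K$ give
\[
|\K(x-y)-\K(x)|\lesssim\tau^{-d}|\Omega(x-y)-\Omega(x)|+\tau^{-d-1}|y||\Omega(x)| .
\]
By scaling, the integral of the left side over this annulus is $\lesssim c_1(|y|/\tau)^\alpha$. Summing over the annuli of radii $2^k\tau$, $k\ge0$, proves the second condition in \eqref{adm}.

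For the first condition we use the classical $L^2$ theorem for singular integrals \cite[Theorem 5.4.1]{Gr}. It states that if the three quantities
\[
\sup_{\tau>0}\int_{\tau<|x|<2\tau}|\K|,\qquad\sup_{y\ne0}\int_{|x|>2|y|}|\K(x-y)-\K(x)|\,dx,\qquad\sup_{0<R_1<R_2}\Big|\int_{R_1<|x|<R_2}\K\Big|
\]
are finite, then the Fourier transforms of the truncations $\mathbf 1_{\{R_1<|x|<R_2\}}\K$ are uniformly bounded by a constant times their sum. Here the first two quantities are $\lesssim c_1$ and the third is at most $c_2$. The bound passes to any distributional limit of truncations.
\end{proof}

\end{document}
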